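\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Sharp lower volume growth for the ends of self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wei proved that a complete noncompact properly immersed self-shrinker has at least linear volume growth. We find the optimal growth constant of an end, in every dimension and codimension: it is that of a round half-cylinder. The lower bound holds at all radii with a universal additive error. We characterize equality and prove a gap above it. We also prove the sharp lower bound for growth of order $d$ in terms of the $d$-dimensional Hausdorff measure of the asymptotic cone. No assumption is made on curvature, entropy, topology or embeddedness.
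\end{abstract}
\maketitle

\section{Introduction}

An immersion $X:M^n\to\R^N$ is a \emph{self-shrinker} if its mean curvature vector satisfies $H=-X^\perp/2$. Throughout, $2\le n<N$, $B_r$ is the open ball of radius $r$ about the origin, and $\Vol(M\cap B_r)$ is the volume of $X^{-1}(B_r)$.

\subsection*{Previous results}
Let $M$ be complete, noncompact and properly immersed. Ding--Xin \cite{DX} and Cheng--Zhou \cite{CZ} proved that its volume growth is at most Euclidean. Li and Wei \cite{LW} proved the Calabi--Yau type bound
\[
\Vol(M\cap B_r)\ge cr\qquad\text{for large }r,
\]
with a small unspecified constant $c>0$ that comes from a logarithmic Sobolev inequality. Cheng--Vieira--Zhou \cite{CVZ} extended linear growth to submanifolds with bounded weighted mean curvature in shrinking Ricci solitons of bounded geometry. To my knowledge, the Li--Wei bound is still the best general lower bound for self-shrinkers.

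More is known for embedded surfaces of finite topology in $\R^3$. L.~Wang \cite{Wa} proved that each of their ends is asymptotic to a regular cone or to a round cylinder, which determines their asymptotic volume growth.

\subsection*{New results}
Let
\[
\sigma_j=\Vol\big(S^j(\sqrt{2j})\big)=(2j)^{j/2}|S^j|\quad(j\ge1),\qquad \sigma_0=1,
\]
so that $\sigma_1=2\sqrt2\,\pi$ and $\sigma_2=16\pi$.

A \emph{shrinking end of inner radius $R_0\ge0$} is a smooth proper immersion $X:E^n\to\{x\in\R^N:|x|>R_0\}$ with unbounded image and $H=-X^\perp/2$. Here $E$ has no boundary and need not be connected. It need not be part of a complete self-shrinker. We put
\[
V(r)=\Vol\{R_0+1<|X|<r\}.
\]
We call $E$ \emph{asymptotically round} if there is a unit vector $e$ with the following two properties.
\begin{itemize}
\item $X(E)$ lies within bounded distance of the ray $\R_+e$.
\item Every sequence $s_i\to\infty$ has a subsequence along which $E-s_ie$ converges, locally smoothly and with multiplicity one, to $\R e\times S$. Here $S\subset e^\perp$ is a round $(n-1)$-sphere of radius $\sqrt{2(n-1)}$ centered at $0$.
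\end{itemize}
For such an end $V(r+1)-V(r)\to\sigma_{n-1}$, and so $V(r)/r\to\sigma_{n-1}$.

\begin{thm}\label{thm:complete}
There are constants $C,\delta>0$, depending only on $n$ and $N$, such that the following hold for every connected, complete, noncompact, properly immersed self-shrinker $M^n\to\R^N$.
\begin{enumerate}
\item[(a)] For all $r>0$,
\[
\Vol(M\cap B_r)\ge\sigma_{n-1}\,(r-C).
\]
If $\{|X|>R_0\}$ has at least $\ell$ unbounded components, then $\Vol(M\cap B_r)\ge \ell\,\sigma_{n-1}(r-4R_0-C)$.
\item[(b)] If $M$ has $\ell\le\infty$ ends, then
\[
\liminf_{r\to\infty}\frac{\Vol(M\cap B_r)}r\ge \ell\,\sigma_{n-1}.
\]
For finite $\ell$, equality holds if and only if every end is asymptotically round. Otherwise the left side is at least $\ell\sigma_{n-1}+\delta$.
\end{enumerate}
\end{thm}

For the balls $B_{x_0}(r)=\{|X-X(x_0)|<r\}$ of \cite{LW}, part (a) gives $\Vol B_{x_0}(r)\ge\sigma_{n-1}(r-|X(x_0)|-C)$. Theorem \ref{thm:complete} follows from a result on a single end, which also controls every large cross-section.

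\begin{thm}\label{thm:end}
Let $E^n\to\R^N$ be a shrinking end of inner radius $R_0$.
\begin{enumerate}
\item[(a)] For each $\varepsilon>0$ there is $R=R(n,N,\varepsilon)$ such that, for every regular value $r>\max\{R_0,R\}$ of $|X|$,
\[
\operatorname{Area}\{|X|=r\}\ge\int_{\{|X|=r\}}\big|\nabla|X|\big|\ge\sigma_{n-1}-\varepsilon .
\]
\item[(b)] $V(r)\ge\sigma_{n-1}(r-4R_0-C)$ for all $r>0$, where $C=C(n,N)$.
\item[(c)] Either $E$ is asymptotically round, or $\liminf_{r\to\infty}V(r)/r\ge\sigma_{n-1}+\delta$, where $\delta=\delta(n,N)>0$.
\end{enumerate}
\end{thm}

The \emph{asymptotic cone} $\CC$ of $E$ is the set of all limits of sequences $x_i/r_i$ with $x_i\in X(E)$ and $r_i\to\infty$. It is a closed cone and contains a ray. We normalize Hausdorff measure $\HH^d$ with the usual constant $\omega_d=\pi^{d/2}/\Gamma(1+d/2)$.

\begin{thm}\label{thm:cone}
For every shrinking end and every $d\in\{1,\dots,n\}$,
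\[
\liminf_{r\to\infty}\frac{V(r)}{r^d}\ge\sigma_{n-d}\,\HH^d(\CC\cap B_1).
\]
If $d\in(1,n)$ is not an integer and $\HH^d(\CC)>0$, then $V(r)/r^d\to\infty$.
\end{thm}

No rectifiability of $\CC$ is assumed. The theorem applies to complete shrinkers by taking $E=\{X\neq0\}$.

\subsection*{Sharpness}
A round half-cylinder shows that $\sigma_{n-1}$ is optimal in Theorem \ref{thm:end}. The cylinder $S^{n-1}(\sqrt{2(n-1)})\times\R$ gives equality in Theorem \ref{thm:complete}(b), with $\ell=2$. Equality holds in Theorem \ref{thm:cone} for $S^{n-d}(\sqrt{2(n-d)})\times\R^d$ if $d<n$, and for $\R^n$ if $d=n$.

Thus the linear constant is optimal \emph{per end}. I do not decide whether a complete shrinker can have total growth constant exactly $\sigma_{n-1}$. By Theorem \ref{thm:complete}(b), it would have a single end, and that end would be asymptotically round. For embedded surfaces in $\R^3$, Ilmanen's cylinder rigidity conjecture \cite{Il2} predicts that there is no such shrinker. The constants $C$, $R$ and $\delta$ come from compactness arguments and are not explicit.

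\subsection*{Method and credit}
Far from the origin, the cross-sections of an end approximate an $(n-1)$-dimensional Brakke flow that survives for one unit of time. A sharp lower bound for $\int|H|^2$ forces such a flow to start with mass at least $\sigma_{n-1}$. The equality case gives curvature estimates, and these reduce the error in the volume bound from $o(r)$ to $O(1)$.

We need the bound for $\int|H|^2$ on integral varifolds of finite mass, in any codimension and without compact support. It is proved in Section \ref{sec:ineq} by the optimal transport scheme of Brendle--Eichmair \cite{BE}, which builds on \cite{Bre}. I claim no priority for this tool. For sharp inequalities of $L^2$ type on smooth submanifolds see \cite{P1,P2}; for the sharp extinction time in codimension one see \cite{P3}; and for isoperimetric inequalities on varifolds see \cite{Ts,P4,P5}. Studying an end through the final time of its flow goes back to Ilmanen \cite{Il2} and Wang \cite{Wa}. The splitting argument in Lemma \ref{lem:blow} is that of White \cite{Wh1}.

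We identify an integral varifold with its weight measure $\mu$. It \emph{has mean curvature $H$} if $\int\dv_TY\,d\mu=-\int H\cdot Y\,d\mu$ for all $Y\in C^1_c(\R^N;\R^N)$, where $T$ is the approximate tangent plane. We write $\mu-q$ for the translate of $\mu$ by $-q$.

\section{A mean curvature inequality for varifolds}\label{sec:ineq}

\begin{prop}\label{prop:H}
Let $1\le k<N$. Let $\mu$ be an integral $k$-varifold in $\R^N$ with mass $m\in(0,\infty)$ and mean curvature $H\in L^2(\mu)$. Then
\begin{equation}\label{eq:H}
\int|H|^2d\mu\ \ge\ k^2|S^k|^{2/k}m^{1-2/k}=\frac k2\,\sigma_k^{2/k}m^{1-2/k}.
\end{equation}
Equality holds only for round $k$-spheres of multiplicity one.
\end{prop}

Let $Z$ be a standard real Gaussian variable and $I_k=\Ex Z_+^k$. Polar coordinates in $\R^{k+1}$ give
\begin{equation}\label{eq:Ik}
(2\pi)^{-k/2}I_k=|S^k|^{-1}.
\end{equation}
For $h\ge0$ let $a(h)$ be the unique real number with $\Ex(a(h)+hZ)_+^k=I_k$. The function $a$ is continuous.

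\begin{lem}\label{lem:gauss}
There is $c=c(k)>0$ such that $a(h)\ge c(1-h^2)$ for all $h\ge0$, with strict inequality if $h\notin\{0,1\}$.
\end{lem}

\begin{proof}
Let $p(b)$ be the mean of the probability density on $(0,\infty)$ proportional to $s^{k-1}e^{-(s-b)^2/2}$. Its variance is $p'(b)$, and integration by parts shows that its second moment is $k+bp$. Hence
\[
p'=k+bp-p^2>0.
\]
Put $c=p(0)/2$, so that $4c^2<k$. Put $f(h)=\Ex\big(c(1-h^2)+hZ\big)_+^k$. We must show that $f\le f(1)=I_k$, strictly outside $\{0,1\}$.

For $h>0$ let $b=c(h^{-1}-h)$ and $q(b)=\sqrt{b^2+4c^2}=b+2ch$. Then
\[
f'(h)=\frac{kh^{k-1}}{\sqrt{2\pi}}\int_0^\infty s^{k-1}\big(s-q(b)\big)e^{-(s-b)^2/2}\,ds,
\]
which has the sign of $D(b)=p(b)-q(b)$. If $h>1$, then $b<0$ and $p(b)<2c<q(b)$. So $f$ is strictly decreasing on $[1,\infty)$.

For $b\ge0$ let $\vartheta=b/q\in[0,1)$, an increasing function of $b$. We have $D(0)=0$ and
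\[
D'+(p+q-b)D=G(\vartheta),\qquad G(\vartheta)=k-\frac{4c^2}{1+\vartheta}-\vartheta .
\]
The function $G$ is strictly concave, $G(0)>0$, and $G(1)>k/2-1$. If $k\ge2$, then $G>0$ on $[0,1]$. Thus $D>0$ for $b>0$, and $f$ is strictly increasing on $[0,1]$.

If $k=1$, then $G$ changes sign at most once, from positive to negative. An integrating factor shows that $D$ is positive for small $b>0$ and has at most one positive zero, beyond which it is negative. So on $(0,1)$ the function $f$ is either strictly increasing, or strictly decreasing and then strictly increasing. Since $f(0)=c=(2\pi)^{-1/2}=f(1)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
By scaling we may assume $m=|S^k|$. Put $h=|H|/k$. We must show that $\int h^2d\mu\ge m$.

\smallskip
\emph{Step 1: a convex potential.}
Let $\gamma$ be the standard Gaussian measure on $\R^N$. Fix $R>0$ and put $\lambda=\gamma(B_R)^{-1/k}$. Any two probability measures on $\R^N$ have a coupling with cyclically monotone support \cite{Mc}. Take such a coupling of $\mu/m$ and $\lambda^k\gamma|_{B_R}$. Rockafellar's construction gives a convex function $U$ such that the coupling is supported in $\{(x,\xi):\xi\in\partial U(x)\}$. This $U$ is a supremum of affine functions with slopes in $\overline B_R$, so it is finite and $R$-Lipschitz on $\R^N$.

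By Menne's theorem \cite[Theorem 1]{Me}, countably many $k$-dimensional $C^2$ submanifolds cover $\mu$-almost all of $\R^N$, and on each of them the classical mean curvature equals $H$ $\mu$-almost everywhere. In $C^2$ coordinates, the restriction of $U$ to such a submanifold is locally semiconvex. It therefore has a second order Taylor expansion almost everywhere, by Alexandrov's theorem. It also agrees with $C^2$ functions outside sets of arbitrarily small measure \cite{Alb}.

Passing to density points, we obtain $C^2$ submanifolds $S_j$, functions $u_j\in C^2(S_j)$, and disjoint Borel sets $K_j\subset S_j$ covering $\mu$-almost everything, with the following properties. At each $x\in K_j$ the multiplicity is at least one, $T(x)=T_xS_j$, $H(x)=H_{S_j}(x)$, and
\[
U(z)-u_j(z)=o(|z-x|^2)\qquad\text{as }z\to x\text{ in }S_j .
\]
Define $\Delta u=\Delta_{S_j}u_j$ on $K_j$. If $x\in K_j$ and $\xi\in\partial U(x)$, then $z\mapsto U(z)-\xi\cdot z$ has a minimum at $x$. Hence
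\begin{equation}\label{eq:contact}
\xi^T=\nabla u_j(x),\qquad Q_\xi:=\nabla^2u_j(x)-\langle\II_{S_j}(x),\xi\rangle\ge0 .
\end{equation}
In particular $\Delta u\ge-R|H|$, so $\int\Delta u\,d\mu$ is defined in $(-\infty,\infty]$.

\smallskip
\emph{Step 2: the Jacobian inequality.}
The map $(x,y)\mapsto\nabla u_j(x)+y$ on the normal bundle of $S_j$ is $C^1$. In a local orthonormal normal frame its differential is block triangular, with determinant $\det(\nabla^2u_j-\langle\II_{S_j},y\rangle)$. Let $F\subset K_j$ be compact. The area formula, \eqref{eq:contact} and the arithmetic--geometric mean inequality give
\begin{align*}
\frac{\HH^k(F)}m\le\frac{\mu(F)}m\le\lambda^k\gamma(\partial U(F))
&\le\lambda^k\int_F\int_{(T_xS_j)^\perp}\frac{e^{-|y|^2/2}}{(2\pi)^{N/2}}\Big(\frac{\Delta u-H\cdot y}k\Big)_+^k dy\,d\HH^k\\
&=(2\pi)^{-k/2}\int_F\Ex\Big(\frac{\lambda\Delta u}k+\lambda hZ\Big)_+^kd\HH^k .
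\end{align*}
Since $F$ is arbitrary, \eqref{eq:Ik} yields
\begin{equation}\label{eq:jac}
\lambda\Delta u/k\ge a(\lambda h)\qquad\mu\text{-a.e.}
\end{equation}

\smallskip
\emph{Step 3: $\int\Delta u\,d\mu\le0$.}
For smooth $f$ on $\R^N$ put $\LL f=\tr_TD^2f+H\cdot Df$. For $\phi\in C_c^\infty$ the first variation formula gives
\begin{equation}\label{eq:ibp}
\int\phi\,\LL f\,d\mu=-\int (D\phi)^T\cdot Df\,d\mu=\int f\,\LL\phi\,d\mu .
\end{equation}
The mollifications $U_\varepsilon$ of $U$ are convex and $R$-Lipschitz, so the measures $(\LL U_\varepsilon+R|H|)\mu$ are nonnegative. By \eqref{eq:ibp}, with cutoffs exhausting $\R^N$, each has mass $R\int|H|\,d\mu$. A subsequence converges to a nonnegative measure $\alpha$ of at most this mass, and
\[
\int\phi\,d\alpha=\int U\LL\phi\,d\mu+R\int\phi|H|\,d\mu .
\]
It therefore suffices to prove
\begin{equation}\label{eq:RN}
d\alpha/d\mu\ge\Delta u+R|H|\qquad\mu\text{-a.e.},
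\end{equation}
where $d\alpha/d\mu$ is the density of the absolutely continuous part of $\alpha$.

Fix $0\le\phi\in C_c^\infty(B_1)$ with $\phi=1$ on $B_{1/2}$, and put $\phi_r(z)=\phi((z-x)/r)$. By differentiation of measures, $\mu$-almost every $x\in K_j$ has the following properties as $r\to0$:
\begin{itemize}
\item $r^{-k}\mu(B_r(x))$ has a finite positive limit;
\item $x$ is a Lebesgue point of $H$ and $T$, and $\int_{B_r(x)\setminus K_j}(1+|H|)\,d\mu=o(r^k)$;
\item $\int\phi_r\,d\alpha\big/\int\phi_r\,d\mu\to(d\alpha/d\mu)(x)$.
\end{itemize}
Fix such an $x$ and some $\xi\in\partial U(x)$. Extend $Q_\xi$ by zero in the normal directions and set
\[
P(z)=U(x)+\xi\cdot(z-x)+\tfrac12Q_\xi(z-x,z-x),\qquad w=U-P .
\]
Then $\LL P(x)=\Delta u(x)$. Moreover $w\ge-C|z-x|^2$ on $\R^N$, and $w=o(|z-x|^2)$ on $S_j$.

We have no quadratic upper bound for $w$ off $S_j$, so we truncate. Choose a smooth convex function $\beta$ with $\beta=0$ on $(-\infty,1]$ and $\beta'=1$ on $[2,\infty)$. Put $\beta_r(s)=r^2\beta(s/r^2)$. On $B_1(x)$, convexity gives
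\[
\LL\big(\beta_r(U_\varepsilon-P)\big)\ge-C(1+|H|)\,\beta_r'(U_\varepsilon-P).
\]
Multiply by $\phi_r$, use \eqref{eq:ibp}, and let $\varepsilon\to0$. For small $r$ we have $\beta_r'(w)=0$ on $K_j\cap B_r(x)$. Hence
\[
\int\beta_r(w)\,\LL\phi_r\,d\mu\ge-C\int_{B_r(x)\setminus K_j}(1+|H|)\,d\mu=-o(r^k).
\]
The remainder $w-\beta_r(w)$ is $O(r^2)$ on $B_r(x)$ and $o(r^2)$ on $K_j\cap B_r(x)$. Since $|\LL\phi_r|\le Cr^{-2}(1+|H|)$, its integral against $\LL\phi_r$ is $o(r^k)$. Thus $\int w\,\LL\phi_r\,d\mu\ge-o(r^k)$, that is,
\[
\int\phi_r\,d\alpha\ge\int\phi_r(\LL P+R|H|)\,d\mu-o(r^k).
\]
Dividing by $\int\phi_r\,d\mu$ and letting $r\to0$ proves \eqref{eq:RN}.

\smallskip
\emph{Step 4: conclusion.}
By \eqref{eq:jac} and Step 3, $\int a(\lambda h)\,d\mu\le0$. Let $R\to\infty$, so that $\lambda\to1$. Fatou's lemma, applied to $a(\lambda h)-c(1-\lambda^2h^2)\ge0$, gives
\[
0\le\int\big(a(h)-c(1-h^2)\big)\,d\mu\le c\int(h^2-1)\,d\mu .
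\]
This proves \eqref{eq:H}.

If equality holds, then $h\in\{0,1\}$ almost everywhere by Lemma \ref{lem:gauss}. Since $\int h^2d\mu=m$, we get $|H|=k$ almost everywhere. The monotonicity formula and the finiteness of the mass then show that $\spt\mu$ is compact. Almgren's theorem \cite{Alm} (see also \cite{Sa}) states that a nonzero compactly supported integral $k$-varifold with $|H|\le k$ has mass at least $|S^k|$, with equality only for a round unit sphere of multiplicity one. This finishes the proof.
\end{proof}

Inequality \eqref{eq:H} also holds for closed immersed manifolds. Indeed, the mean curvature of the associated varifold is the average of $H$ over the preimages of a point.

\section{The flux and the flow of an end}

From now on $k=n-1$ and $\sigma=\sigma_k$. Let $E$ be a shrinking end of inner radius $R_0$, let $\mu$ be the push-forward of its volume measure, and let $\rho=|X|$.

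\subsection*{The flux}
For regular values $r>\max\{R_0,2\sqrt n\}$ of $\rho$, define
\[
A(r)=\int_{\{\rho=r\}}|\nabla\rho|,\qquad J(r)=\int_{\{\rho=r\}}\frac{|H|^2}{|\nabla\rho|}.
\]
The shrinker equation gives $\dv X^T=n-2|H|^2$ and $1-|\nabla\rho|^2=4|H|^2/\rho^2$. At a critical point of $\rho$ in this range, $\dv X^T=n-\rho^2/2\ne0$. So the critical points form a null set. By the divergence theorem and the coarea formula, $A$ extends to a locally absolutely continuous function on $(\max\{R_0,2\sqrt n\},\infty)$, and
\begin{equation}\label{eq:flux}
rA'=kA-2\Big(1-\frac{2n}{r^2}\Big)J,\qquad
\mu\{r_1\le|x|\le r_2\}=\int_{r_1}^{r_2}\Big(A+\frac{4J}{r^2}\Big)dr .
\end{equation}
This is a form of \cite[Lemma 2.1]{LW}. In particular $0\le J\le-r^{k+1}(r^{-k}A)'$. Hence $r^{-k}A(r)$ is nonincreasing, and integration gives
\begin{equation}\label{eq:annulus}
\mu\{r\le|x|\le r+L\}\le\Big(L+\frac4r\Big)\Big(1+\frac Lr\Big)^kA(r)\qquad(L>0).
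\end{equation}

\subsection*{The flow}
For $t<0$ the immersions $\sqrt{-t}\,X$ form a smooth proper mean curvature flow in the region $\{|x|>\sqrt{-t}\,R_0\}$. Let $\mu_t$ be their measures. The flow \emph{reaches} $x_0$ at time $t_0\le0$ if $(x_0,t_0)$ lies in the closure of its space-time track. It reaches every point of $\CC$ at time $0$.

We use four standard facts, valid in every codimension.

\smallskip
(F1) \emph{Compactness} \cite[\S7]{Il1}. Consider smooth proper flows $\mu^i_t$ with locally uniformly bounded mass, on domains exhausting $\R^N\times I$, where $I$ is an open interval. A subsequence converges at every time to an integral Brakke flow $\nu_t$. For almost every $t$, $\nu_t$ is an integral varifold with mean curvature in $L^2_{\rm loc}$. For $0\le\phi\in C^2_c$ and $t_1<t_2$,
\begin{equation}\label{eq:brakke}
\nu_{t_2}(\phi)-\nu_{t_1}(\phi)\le\int_{t_1}^{t_2}\!\!\int\big(-\phi|H|^2+D\phi\cdot H\big)\,d\nu_t\,dt .
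\end{equation}
Locally in time, $\mu^i_t(\phi)-C_\phi t$ is nonincreasing, with $C_\phi$ independent of $i$. Consequently $t\mapsto\nu_t$ is continuous outside a countable set, and at a time $t$ of continuity we have $\mu^i_{t_i}\to\nu_t$ whenever $t_i\to t$.

\smallskip
(F2) \emph{Local monotonicity} (\cite{Hu}, \cite[Chapter 4]{Ec}). For $\varrho>0$, the quantity
\[
G(x_0,t_0;\tau)=\int\frac{e^{-|x-x_0|^2/4\tau}}{(4\pi\tau)^{n/2}}\Big(1-\frac{|x-x_0|^2-2n\tau}{\varrho^2}\Big)_+^3d\mu_{t_0-\tau}
\]
is nondecreasing in $\tau$ as long as the support of the integrand stays in the domain of the flow. Its limit as $\tau\downarrow0$ is the Gaussian density. The density is independent of $\varrho$, and it is at least $1$ if the flow reaches $x_0$ at time $t_0$. Monotonicity also gives locally uniform bounds on area ratios.

\smallskip
(F3) \emph{Regularity} \cite{Wh2}. If the limit in (F1) is a smooth embedded flow of multiplicity one, then the convergence is locally smooth.

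\smallskip
(F4) \emph{Products.} An integral varifold that is invariant under translations along a subspace $\Pi$ is a product $\Pi\times\Gamma$, where $\Gamma$ is an integral varifold in $\Pi^\perp$. If the product has mean curvature, then so does $\Gamma$, and the two agree.

\section{The uniform lower bounds}

\begin{lem}\label{lem:limit}
Let $E_i$ be shrinking ends with flows $\mu^i_t$ and fluxes $A_i$. Let $s_i\to\infty$, with $s_i$ greater than the inner radius of $E_i$, and suppose $\limsup A_i(s_i)\le a<\infty$. Let $|q_i|=s_i$ and $q_i/s_i\to e$.

Then a subsequence of $\mu^i_t-q_i$ converges on $\R^N\times(-1,0)$ to an integral Brakke flow $\nu_t$. Outside a countable set of times, which we disregard below, $\nu_t=\R e\times\Gamma_t$. The mass $m(t)$ of $\Gamma_t$ has the following properties.
\begin{enumerate}
\item[(a)] $m(t)\le a$. If $\tilde q_i$ is a second such sequence of points, with mass function $\tilde m$, and $|q_i-\tilde q_i|\to\infty$, then $m(t)+\tilde m(t)\le a$.
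\item[(b)] $m$ is nonincreasing. If $t_1<t_2$ and $m(t_2)>0$, then
\[
\big(m(t_1)/\sigma\big)^{2/k}\ge\big(m(t_2)/\sigma\big)^{2/k}+t_2-t_1 .
\]
If equality holds, then $\Gamma_t$ is a round $k$-sphere of multiplicity one for almost every $t\in(t_1,t_2)$.
\item[(c)] If the $i$-th flow reaches $q_i$ at time $t_i$, and $t_i\to t_*\in(-1,0]$, then $m(t)>0$ for $t<t_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $s_i(1-\sqrt{-t})\to\infty$ for $t\in(-1,0)$, the domains of the translated flows exhaust $\R^N\times(-1,0)$. Fix $L>0$ and $t_0\in(-1,0)$. For large $i$ and all $t\in[t_0,0)$, the radius $r=(s_i-L)/\sqrt{-t}$ is at least $s_i$. So $A_i(r)\le(-t)^{-k/2}A_i(s_i)$. Apply \eqref{eq:annulus} with width $2L/\sqrt{-t}$ and multiply by $(-t)^{n/2}$. This gives
\begin{equation}\label{eq:slab}
\mu^i_t\{s_i-L\le|x|\le s_i+L\}\le 2La+o(1),
\end{equation}
uniformly for $t\in[t_0,0)$. Thus (F1) applies.

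Let $z\in\R$ and $\lambda_i=1+z/s_i$. By self-similarity, $\mu^i_{\lambda_i^2t}-q_i$ is $\lambda_i^n$ times the push-forward of $\mu^i_t-q_i$ under $x\mapsto\lambda_ix+zq_i/s_i$. Hence, at each time of continuity, $\nu_t$ is invariant under translation by $ze$. This gives the product structure.

(a) Let $\Omega$ be a bounded open set whose closure lies in $\{|x\cdot e|<1\}$. For large $i$, the set $q_i+\Omega$ lies in the annulus of \eqref{eq:slab} with $L=1$. So $\nu_t(\Omega)\le2a$. Exhausting the slab by such sets gives $m(t)\le a$. For two sequences, the corresponding sets $q_i+\Omega$ and $\tilde q_i+\tilde\Omega$ are eventually disjoint, so their masses add.

(b) In \eqref{eq:brakke} take $\phi(ze+w)=\chi(z)\zeta(w/R)^2$, where $w\in e^\perp$, $\int\chi=1$, and $\zeta$ is a standard cutoff. Since $H\cdot e=0$, for $\eta\in(0,1)$ we have
\[
D\phi\cdot H\le\eta\phi|H|^2+C\chi/(\eta R^2).
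\]
Let $R\to\infty$, using $m\le a$, and then let $\eta\to0$. We obtain
\[
m(t_2)-m(t_1)\le-\int_{t_1}^{t_2}\!\!\int|H|^2\,d\Gamma_t\,dt .
\]
So $m$ is nonincreasing. By Proposition \ref{prop:H}, $\frac d{dt}(m/\sigma)^{2/k}\le-1$ at almost every time with $m(t)>0$. A nonincreasing function $f$ satisfies $f(t_2)-f(t_1)\le\int_{t_1}^{t_2}f'$, and the stated inequality follows. Equality forces equality in \eqref{eq:H} for almost every $t\in(t_1,t_2)$.

(c) Use (F2) with $\varrho=1$. For $t<t_*$ and large $i$, the closed ball of radius $\sqrt{1+2n}$ about $q_i$ has $\mu^i_t$-measure at least $(4\pi(t_i-t))^{n/2}(1+2n)^{-3}$. This bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}(a)]
We show that
\begin{equation}\label{eq:Alower}
A(r)\ge\sigma-\varepsilon\qquad\text{for all }r>\max\{R_0,R(n,N,\varepsilon)\}.
\end{equation}
If this fails, there are $E_i$ and $s_i$ as in Lemma \ref{lem:limit} with $a=\sigma-\varepsilon$. Choose $q_i$ in the asymptotic cone of $E_i$ with $|q_i|=s_i$, and pass to a subsequence. By (c), $m>0$ on $(-1,0)$. Letting $t_2\uparrow0$ in (b) gives
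\begin{equation}\label{eq:mlower}
m(t)\ge\sigma(-t)^{k/2}.
\end{equation}
As $t\downarrow-1$, this contradicts $m\le\sigma-\varepsilon$.
\end{proof}

Next we show that a single cross-section with almost minimal flux controls the curvature further out.

\begin{lem}\label{lem:reg}
There are $\delta_1\in(0,\sigma)$, $R_1$ and $\Lambda$, depending only on $n$ and $N$, with the following property. If $s>\max\{R_0,R_1\}$ and $A(s)\le\sigma+\delta_1$, then
\[
|\II|+|\nabla\II|+|\nabla^2\II|\le\Lambda\qquad\text{on }\{2s\le\rho\le8s\}.
\]
\end{lem}

\begin{proof}
Otherwise there are $E_i$ and $s_i$ as in Lemma \ref{lem:limit} with $a=\sigma$, and points of $E_i$ at which the left side tends to infinity, with positions $p_i$ satisfying $2s_i\le|p_i|\le8s_i$. Choose $q_i$ in the asymptotic cone as before, so that \eqref{eq:mlower} holds. Using $m\le\sigma$ and letting $t_1\downarrow-1$ in Lemma \ref{lem:limit}(b) gives the reverse inequality. Thus $m(t)=\sigma(-t)^{k/2}$. By the equality case, for almost every $t$ the varifold $\Gamma_t$ is a round sphere of radius $\sqrt{-2kt}$ and multiplicity one.

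Let $t_1<t_2$ be two such times. We apply the convex hull and sphere barriers \cite[\S\S3.7--3.9]{Bra} to the $k$-dimensional Brakke flow $\Gamma_t$. They show that $\Gamma_{t_2}$ lies in the affine span of $\Gamma_{t_1}$, and in the closed ball of radius $\sqrt{-2kt_2}$ about the center of $\Gamma_{t_1}$. So all these spheres have the same span and the same center. Hence $\nu_t$ is a round shrinking cylinder for almost every $t$, and for every $t$ by the monotonicity in (F1). By (F3), the convergence is locally smooth.

The $i$-th flow passes through $\tilde q_i=s_ip_i/|p_i|$ at time $t_i=-s_i^2/|p_i|^2\in[-\frac14,-\frac1{64}]$. There, $|\II|+|\nabla\II|+|\nabla^2\II|$ tends to infinity. Smooth convergence therefore forces $|\tilde q_i-q_i|\to\infty$. After passing to a subsequence, Lemma \ref{lem:limit}(a) gives
\[
\tilde m(t)\le\sigma-m(t)\to0\qquad\text{as }t\downarrow-1.
\]
But $\tilde m$ is nonincreasing and positive on $(-1,-\frac14)$, by (b) and (c). This is a contradiction.
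\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}(b)]
All constants in this proof, including those in $O(\cdot)$, depend only on $n$ and $N$. Let $r_0=\max\{R_0+1,R_2\}$, where $R_2=R_2(n,N)\ge R_1$ is large. By \eqref{eq:Alower} we may assume
\begin{equation}\label{eq:quarter}
A\ge\sigma-\delta_1/4\qquad\text{on }(r_0,\infty).
\end{equation}
Put $y=(A/\sigma)^{2/k}$.

\smallskip
\emph{Step 1. If $s>r_0$ and $A(s)\le\sigma+\delta_1$, then}
\begin{equation}\label{eq:ode}
ry'\le2(y-1)+C_1r^{-2}\qquad\text{on }[2s,8s].
\end{equation}

On this interval $\sigma/2\le A\le2\cdot8^k\sigma$. By Lemma \ref{lem:reg}, $|X^\perp|=2|H|=O(1)$. So $|\nabla\rho|=1-O(r^{-2})$, and $\Sigma_r=\{\rho=r\}$ is a closed immersed $k$-manifold of area $A(r)+O(r^{-2})$. Let $\tau=X^T/|X^T|$. The mean curvature vector of $\Sigma_r$ in $\R^N$ has the form
\[
H_{\Sigma_r}=H-\II(\tau,\tau)+\kappa\tau .
\]
Since $\Sigma_r$ lies in a sphere about the origin, $H_{\Sigma_r}\cdot X=-k$. Hence $\kappa=O(r^{-1})$.

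Differentiating the shrinker equation gives $\nabla^\perp_YH=\frac12\II(Y,X^T)$. Also
\[
\langle\nabla_YX^T,Y'\rangle=\langle Y,Y'\rangle+\langle\II(Y,Y'),X^\perp\rangle,
\]
so $\nabla X^T=O(1)$. Differentiating once more and using the Codazzi equation, we find
\[
\Delta^\perp H=\tfrac12\nabla^\perp_{X^T}H+O(1)=\tfrac14\II(X^T,X^T)+O(1).
\]
The left side is bounded, so $\II(\tau,\tau)=O(r^{-2})$. As $\tau$ is orthogonal to $H-\II(\tau,\tau)$, it follows that $|H_{\Sigma_r}|^2=|H|^2+O(r^{-2})$. Applying \eqref{eq:H} to $\Sigma_r$ now gives
\[
J(r)\ge\tfrac k2\sigma^{2/k}A(r)^{1-2/k}-Cr^{-2}.
\]
By \eqref{eq:flux}, $rA'\le kA(1-1/y)+Cr^{-2}$. This is \eqref{eq:ode}.

\smallskip
Call $r>4r_0$ \emph{good} if $A(s)\le\sigma+\delta_1$ for some $s\in[r/4,r/2]$, and \emph{bad} otherwise.

\smallskip
\emph{Step 2. If $r$ is good, then $A(r)\ge\sigma-Cr^{-2}$.}

By Step 1, the function
\[
g(u)=\frac{y(u)-1}{u^2}+\frac{C_1}{4u^4}
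\]
is nonincreasing on $[r,2r]$. Suppose $g(r)<0$. Then $A(r)<\sigma$, so $2r$ is good, and $g(2r)\le g(r)<0$. By induction, $g(2^jr)\le g(r)$ for all $j$. Thus $y(2^jr)\le1+4^jr^2g(r)\to-\infty$, which is impossible. So $g(r)\ge0$, and the claim follows.

\smallskip
\emph{Step 3: integration.}
If $b$ is bad, then $A>\sigma+\delta_1$ on $[b/4,b/2]$. Together with \eqref{eq:quarter}, this gives
\[
\int_{r_0}^b(A-\sigma)\ge\frac{\delta_1b}4-\frac{\delta_1b}4=0 .
\]
Given $r>4r_0$, let $b_*$ be the supremum of $4r_0$ and all bad radii not exceeding $r$. By continuity, $\int_{r_0}^{b_*}A\ge\sigma(b_*-4r_0)$. Every radius in $(b_*,r]$ is good, so Step 2 yields
\[
V(r)\ge\int_{r_0}^rA\ge\sigma(r-4r_0)-C .
\]
The bound $V(r)\ge\sigma(r-4r_0)-C$ is trivial for $r\le4r_0$. Since $r_0\le R_0+1+R_2$, the proof is complete.
\end{proof}

\section{Equality and the gap}

For $1\le j<N$, a \emph{weak $j$-shrinker} is a nonzero integral $j$-varifold in $\R^N$ with locally finite mass and mean curvature $H=-x^\perp/2$. It is \emph{round} if it is a round $j$-sphere of multiplicity one. The equation then forces the radius to be $\sqrt{2j}$ and the center to be $0$.

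\begin{lem}\label{lem:weak}
Weak $j$-shrinkers have the following properties.
\begin{enumerate}
\item[(a)] The support of each meets $\overline B_{\sqrt{2j}}$. Every sequence with locally uniformly bounded mass has a subsequence that converges to a weak $j$-shrinker.
\item[(b)] Each has mass at least $\sigma_j$, with equality only if it is round. For every $\varepsilon>0$ there is $L_0=L_0(j,N,\varepsilon)$ such that each has mass at least $\sigma_j-\varepsilon$ in $B_{L_0}$.
\item[(c)] If $\Gamma_i$ converges to a round one, then $\Gamma_i$ is round for large $i$. There is $\delta_2=\delta_2(j,N)>0$ such that every weak $j$-shrinker of mass less than $\sigma_j+\delta_2$ is round.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Test the equation with $\chi(|x|^2)e^{-|x|^2/4}x$, where $\chi\ge0$ is a nonincreasing cutoff. This gives
\[
\int\chi\, e^{-|x|^2/4}\Big(j-\frac{|x|^2}2\Big)d\Gamma=-2\int\chi'\,e^{-|x|^2/4}|x^T|^2d\Gamma\ge0,
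\]
which proves the first claim. Since $|H|\le|x|/2$, the monotonicity formula gives a uniform positive lower bound for $\Gamma(B_{\sqrt{2j}+1})$. The second claim now follows from Allard's compactness theorem \cite{All}.

(b) We may assume that the mass $m$ is finite. Test the equation with $\chi(|x|^2/R^2)x$ and let $R\to\infty$. This gives $\int|H|^2d\Gamma=jm/2$. By Proposition \ref{prop:H}, $m\ge\sigma_j$, with equality only if $\Gamma$ is round. If there were $\Gamma_i$ with $\Gamma_i(B_i)<\sigma_j-\varepsilon$, then (a) would give a limit of mass at most $\sigma_j-\varepsilon$, which is impossible.

(c) By Allard's regularity theorem \cite{All} and elliptic estimates, for large $i$ the part of $\Gamma_i$ in $B_{\sqrt{2j}+1}$ is a closed embedded submanifold $S_i$ of multiplicity one, and $S_i$ converges smoothly to the sphere. The rest of $\Gamma_i$ is zero, by (a).

On $S_i$, linear functions $f$ satisfy $-\Delta f+\frac12x^T\cdot\nabla f=\frac12f$. On the limit sphere, the eigenvalue $\frac12$ of this operator has multiplicity $j+1$. By continuity of eigenvalues, its multiplicity on $S_i$ is at most $j+1$ for large $i$. So $S_i$ lies in a linear subspace of dimension $j+1$. (This way of bounding codimension is used in \cite{CM}.) In that subspace, $S_i$ is a closed embedded shrinking hypersurface with nowhere vanishing mean curvature. Such a hypersurface is a round sphere, by Huisken \cite{Hu} for $j\ge2$ and by Abresch--Langer \cite{AL} for $j=1$.

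Finally, a sequence of weak $j$-shrinkers whose masses tend to $\sigma_j$ subconverges to a round one, by (a) and (b). This gives $\delta_2$.
\end{proof}

Now fix a shrinking end $E$. For $x\in\CC\setminus\{0\}$, let $\Theta(x)\ge1$ be the Gaussian density of its flow at $(x,0)$. This function is upper semicontinuous. By self-similarity, it is constant along rays.

\begin{lem}\label{lem:blow}
Let $K\subset\CC\setminus\{0\}$ be compact, and suppose that $\Theta|_K$ is continuous. Let $x_i\in K$ and $r_i\to\infty$. Then a subsequence of the flows $\mu_t-r_ix_i$ converges to the self-similar flow of a weak $n$-shrinker $W$. In particular, $\mu-r_ix_i\to W$.

If $z_i\in K$ and $r_i(z_i-x_i)\to z$ along a further subsequence, then $W$ is invariant under translations along $\R z$.
\end{lem}

\begin{proof}
We may assume $x_i\to x_\infty\in K$. The flow $\mu_t-r_ix_i$ is the parabolic dilation of $\mu_t$ about $(x_i,0)$ by the factor $r_i$. By (F2) and (F1), a subsequence converges to an integral Brakke flow $\nu_t$, $t<0$, with bounded area ratios.

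Fix a small $\varrho$ in (F2). The continuous functions $G(\cdot,0;\tau)$ decrease to $\Theta$ on $K$ as $\tau\downarrow0$. By Dini's theorem, the convergence is uniform. Hence $G(z_i,0;\tau/r_i^2)\to\Theta(x_\infty)$ for every $\tau>0$. The area ratio bounds control the Gaussian tails, so
\[
\int(4\pi\tau)^{-n/2}e^{-|x-z|^2/4\tau}\,d\nu_{-\tau}=\Theta(x_\infty)\ge1\qquad\text{for all }\tau>0.
\]
The choice $z_i=x_i$ gives the same identity with $z=0$.

By the equality case of Huisken's monotonicity formula for Brakke flows \cite{Wh1}, $\nu_t$ is self-similar about both $(0,0)$ and $(z,0)$. Moreover, $W=\nu_{-1}$ is a nonzero integral varifold with $H=-x^\perp/2=-(x-z)^\perp/2$. Thus $z^\perp=0$ and $H\cdot z=0$ almost everywhere. The first variation formula for the field $\phi z$ then gives $\int z\cdot D\phi\,dW=0$ for all $\phi\in C_c^1$. This is the stated invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}(c)]
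Let $\delta=\min\{\delta_2(k,N),\sigma\}$ and suppose that $\liminf V(r)/r<\sigma+\delta$. Since $V'\ge A$, there are $s_i\to\infty$ with $A(s_i)\to a<\sigma+\delta$.

Fix a unit vector $e\in\CC$. Restrict $\mu$ to $\{|x|>R_0+1\}$, so that it is a Radon measure on $\R^N$. Let $\mathcal T$ be the set of subsequential limits of $\mu-se$ as $s\to\infty$. Apply Lemma \ref{lem:blow} with $K=\{\lambda e:1\le\lambda\le2\}$, $x_i=e$ and $z_i=(1+1/r_i)e$. It shows that the continuous curve $s\mapsto\mu-se$, $s\geq0$, is precompact in the metrizable topology of weak convergence of Radon measures. Hence $\mathcal T$ is compact and connected. The lemma also shows that each element of $\mathcal T$ has the form $\R e\times\Gamma$, with $\Gamma$ a weak $k$-shrinker in $e^\perp$.

For a limit taken along $s_i$, \eqref{eq:annulus} shows that the slab $\{0<x\cdot e<1\}$ has measure at most $a$. The corresponding $\Gamma$ therefore has mass less than $\sigma+\delta_2$, and so it is round. The elements of $\mathcal T$ with round $\Gamma$ form a closed subset, which is also open by Lemma \ref{lem:weak}(c). Thus all elements of $\mathcal T$ are round cylinders. By (F3), the convergence to them is smooth.

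It remains to show that $X(E)$ stays near the ray. For large $s$, no point of $X(E)$ with $x\cdot e=s$ has distance from $\R e$ in $[\sqrt{2k}+1,\sqrt{2k}+2]$. So for large $R$, the part $E_1$ of $\{\rho>R\}$ within distance $\sqrt{2k}+1$ of $\R_+e$ is open and closed in $\{\rho>R\}$. It is a shrinking end. If its complement $E_2$ in $\{\rho>R\}$ were unbounded, then $E_2$ would be a shrinking end too. Applying \eqref{eq:Alower} to $E_1$ and $E_2$ would give $a\ge2\sigma$, a contradiction. Hence $E$ is asymptotically round.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
For (a), apply Theorem \ref{thm:end}(b) to $\{X\ne0\}$, and then to each unbounded component of $\{|X|>R_0\}$. The inequality in (b) follows.

If $\ell<\infty$, choose a regular value $R_0$ so large that $\{|X|>R_0\}$ has exactly $\ell$ unbounded components. The complement of their union is compact. Apply Theorem \ref{thm:end}(c) to each of these components and add the results.
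\end{proof}

\section{Growth of higher order}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $d\in[1,n]$ be real. Fix $\beta\in(0,\sigma_{n-d})$ if $d$ is an integer, and fix any $\beta>0$ otherwise. Let $0<b<\HH^d(\CC\cap B_1)$ and $\varepsilon>0$. Suppose that $r_i\to\infty$ and $V(r_i)/r_i^d\to v<\infty$. Both assertions of the theorem follow once we prove
\begin{equation}\label{eq:goal}
\beta b\le(1+\varepsilon)v .
\end{equation}

\smallskip
\emph{Step 1: choice of a radius.}
For a weak $n$-shrinker $W$, let $\Pi(W)$ be the subspace of all $z$ such that $W$ is invariant along $\R z$. Let $j=\dim\Pi(W)$. If $j<n$, then $W=\Pi(W)\times\Gamma$ for a weak $(n-j)$-shrinker $\Gamma$. Therefore
\[
W(B_L)\ge\omega_j(L^2-L_0^2)^{j/2}\,\Gamma(B_{L_0})\qquad(L>L_0).
\]
If $j=n$, then $W$ is a positive integer multiple of the plane $\Pi(W)$. By Lemma \ref{lem:weak}(b), and since $\sigma_n>1$, we can thus fix $L$ so large that every weak $n$-shrinker satisfies
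\begin{equation}\label{eq:W}
W(B_L)>1,\qquad\text{and}\qquad W(B_L)>\beta\omega_dL^d\ \text{ if }\dim\Pi(W)\ge d .
\end{equation}

\smallskip
\emph{Step 2: choice of a subset of the cone.}
A closed set of infinite $\HH^d$-measure has compact subsets of any prescribed finite measure \cite[Theorem 5.4]{Fa}. So there is a compact set $K_0\subset\CC\cap B_1\setminus\{0\}$ with $b<\HH^d(K_0)<\infty$. The upper convex density of $K_0$ equals $1$ at $\HH^d$-almost all of its points \cite[Theorem 2.3]{Fa}. By the theorems of Egorov and Lusin, there are a compact set $K\subset K_0$ and $\varrho_0>0$ such that $\HH^d(K)>b$, $\Theta|_K$ is continuous, and
\[
\HH^d(K\cap B_\varrho(x))\le(1+\varepsilon)\omega_d\varrho^d\qquad(x\in\R^N,\ \varrho\le\varrho_0).
\]
Let $\eta_i$ be the restriction of $\HH^d$ to $r_iK$. Its mass exceeds $br_i^d$, and
\begin{equation}\label{eq:frost}
\eta_i(B_\varrho(x))\le(1+\varepsilon)\omega_d\varrho^d\qquad(x\in\R^N,\ \varrho\le r_i\varrho_0).
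\end{equation}
For large $i$, all balls $B_L(x)$ with $x\in r_iK$ lie in $\{R_0+1<|\cdot|<r_i\}$.

\smallskip
\emph{Step 3: most balls have large volume.}
Let
\[
F_i=\{x\in r_iK:\ \mu(B_L(x))<\beta\omega_dL^d\}.
\]
We claim that $\eta_i(F_i)=o(r_i^d)$. We first show that
\begin{equation}\label{eq:small}
\sup_{x\in F_i}\eta_i\big(\overline B_{2L}(x)\big)\to0 .
\end{equation}
Suppose not. Along a subsequence there are $p_i\in F_i$ such that $\mu-p_i\to W$ as in Lemma \ref{lem:blow}, and $\eta_i-p_i$ converges to a nonzero measure $\eta$. We have $W(B_L)\le\beta\omega_dL^d$, so $\dim\Pi(W)<d$ by \eqref{eq:W}. Every point of $\spt\eta$ is a limit of points of $r_iK-p_i$. By Lemma \ref{lem:blow}, $\spt\eta\subset\Pi(W)$. But \eqref{eq:frost} gives $\eta(B_\varrho(x))\le C\varrho^d$ for all balls, so $\eta$ vanishes on every subspace of dimension less than $d$. This contradiction proves \eqref{eq:small}.

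Lemma \ref{lem:blow} and the first inequality in \eqref{eq:W} also show that, for large $i$, $\mu(B_L(x))\ge1$ for all $x\in r_iK$. Hence a maximal $2L$-separated subset of $F_i$ has at most $V(r_i)=O(r_i^d)$ points. The closed balls of radius $2L$ about these points cover $F_i$, so \eqref{eq:small} proves the claim.

\smallskip
\emph{Step 4: averaging.}
By Fubini's theorem and \eqref{eq:frost}, for large $i$,
\begin{align*}
\beta\omega_dL^d\,\eta_i(r_iK\setminus F_i)
&\le\int\mu(B_L(x))\,d\eta_i(x)\\
&=\int_{\{R_0+1<|z|<r_i\}}\eta_i(B_L(z))\,d\mu(z)
\le(1+\varepsilon)\omega_dL^d\,V(r_i).
\end{align*}
Divide by $\omega_dL^dr_i^d$ and let $i\to\infty$. By Step 3, this gives \eqref{eq:goal}.
\end{proof}

\end{document}
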